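\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Short Proofs for Weighted Besov Spaces and Parabolic Anderson Models
on Homogeneous Lie Groups}
\author{Claude}
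\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singh recently characterised weighted Besov spaces on homogeneous Lie groups by
one pair of test functions, and used this to solve the parabolic Anderson model
for a positive Rockland operator in the Young regime. We give short and mutually
independent proofs of both results in their original generality.

The characterisation is reduced to one estimate on one block. For the equation,
the smoothing and product estimates follow from cutting a test function into
pieces of a chosen size. An integration by parts in time then replaces mild
sewing by the classical Young integral.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cR$ be a positive Rockland operator of degree $m$ on a homogeneous Lie
group $\G$. A pathwise theory for the parabolic Anderson model
\begin{equation}\label{eq:pam}
(\partial_t+\cR)u=u\dot W,\qquad u(0)=u_0,
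\end{equation}
was developed on the Heisenberg group in \cite{BCH}, using the group Fourier
transform, and on general groups by Singh \cite{Sin}. The latter work builds its
function spaces around a multiscale characterisation \cite[Thm.~2.9]{Sin}. It
then obtains well-posedness in the Young regime \cite[Thm.~1.3]{Sin} from a
general fixed-point theorem \cite[Thm.~3.3]{Sin}.

We reprove these three statements without using any result of \cite{Sin}. Our
inputs are elementary facts about homogeneous groups, the Gaussian bounds on the
heat kernel, the classical Young integral and Kolmogorov's continuity theorem.

\paragraph{The multiscale characterisation}
Theorem~\ref{thm:char} describes the Besov norm of $\xi$ through a sequence of
mollifications $\xi_n$. The simplification is to express $\xi_{n+1}-\xi_n$ in
terms of $\xi_{n+2}$. It then becomes a convolution with a dilate of one fixed
smooth function with vanishing moments. This controls all its derivatives at
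once, for both signs of the regularity. The resulting bound on a single block
gives the convergence of $\xi_n$ and the endpoint estimate together.

\paragraph{PAM in the Young regime}
The following is \cite[Thm.~1.3]{Sin}, with its function spaces made explicit.
Notation is collected in Section~\ref{sec:background}. Mild solutions and the
spaces $\cB_T^{\gamma,r,\theta}$ are defined in Section~\ref{sec:pam}.

\begin{theorem}\label{thm:main}
Let $\alpha\le0<H\le1$ satisfy $H+\alpha/m>1/2$. Let $W:[0,T]\to\cD'(\G)$ be a
random process whose law is invariant under left translations. Suppose that for
all $\phi\in\cD(\G)$ and $q\in\mathbb N$,
\begin{equation}\label{eq:noise}
\E\big|(W_t-W_s)(\phi^\lambda)\big|^q\le C_{\phi,q}|t-s|^{Hq}\lambda^{\alpha q},
\qquad s,t\in[0,T],\ \lambda\in(0,1].
\end{equation}
Let $p\in[1,\infty]$, $0\le\nu<H+\alpha/m$, and let $w$ be a weight with
$w(x)\lesssim e^{\ell|x|}$ for some $\ell\geq 0$. Then there are $r,\gamma$ with
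\begin{equation}\label{eq:range}
r>-\alpha/m,\qquad \gamma>1-H,\qquad r+\gamma<H+\alpha/m,\qquad r+\nu<H .
\end{equation}
For any such pair, after a modification of $W$, the following holds almost
surely. For every $u_0\in B^{-m\nu,w}_{p,\infty}$, equation \eqref{eq:pam} has a
unique mild solution in $\cB_T^{\gamma,r,r+\nu}$. The solution is Lipschitz in
$u_0$ and locally Lipschitz in $W$, in the sense of Theorem~\ref{thm:fixed}.
\end{theorem}

\paragraph{The argument for the equation}
The proof in \cite{Sin} uses the multiscale characterisation, a second
characterisation by Taylor remainders, a reconstruction-type series for the
product, a space-time dyadic decomposition of the heat kernel and a new sewing
lemma. We need none of these.
\begin{enumerate}
\item A distribution can be tested against any smooth function by cutting that
function into pieces of size $\lambda$ (Lemma~\ref{lem:cut}). Cutting the heat
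kernel gives the smoothing estimate. Cutting a test function multiplied by
$P_\sigma g$, where $P_\sigma=e^{-\sigma\cR}$, gives the product estimate.
\item We first form the ordinary Young integral $Z_{s,t}=\int_s^tu\,dW$, which
contains no semigroup. The mild integral is then
\[
P_{t-s}Z_{s,t}+\int_s^t\cR P_{t-\tau}Z_{\tau,t}\,d\tau ,
\]
and it is estimated by taking norms under the integral sign.
\item A factor $e^{\Lambda t}$ in the weight makes the fixed-point map a
contraction on the whole interval $(0,T]$.
\end{enumerate}

\begin{remark}
The statements and the function spaces are those of \cite{Sin}, and the
techniques have clear antecedents. Summing almost orthogonal blocks is classical
\cite{FJ}. For characterisations by a single test function on $\R^d$, see
\cite{FH,BL}. Products are defined through a semigroup in \cite{BB,Fen,OW}. For
operators of Rockland type, see \cite{BCP} for semigroup Besov spaces and
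\cite{Cal} for their multiplication by paraproducts.

Mild Young integrals go back to \cite{GLT,GT}, and singular versions appear in
\cite{ALT,BCLL}. The integration by parts in the second step is familiar from
stochastic convolutions \cite{DZ}. Time-dependent spatial weights come from
\cite{HL}, and the factor $e^{\Lambda t}$ is Bielecki's renorming. Our
contribution is to combine these ideas so that the intermediate theory is no
longer needed.
\end{remark}

\begin{remark}
We prove the product and smoothing estimates only in the form that the equation
requires. We do not revisit the Cole--Hopf transform and the Wick estimates by
which \cite[Thm.~1.6]{Sin} reaches the first singular regime. The fixed-point
theorem used there is covered by Theorem~\ref{thm:fixed}.
\end{remark}

\subsection{Background on Homogeneous Lie Groups}\label{sec:background}

General references are \cite{FS,FR}. Fix a basis $X_1,\dots,X_d$ of
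left-invariant vector fields, homogeneous of degrees $1=\fs_1\le\dots\le\fs_d$
under the dilations $x\mapsto\lambda\cdot x$, and put $Q=\sum_j\fs_j$. Fix also a
symmetric, subadditive homogeneous norm \cite{HS}. We write
$B_\lambda(x)=\{y:|x^{-1}y|<\lambda\}$, $B_\lambda=B_\lambda(e)$ and $\jx=1+|x|$.

\subsubsection{Taylor's Formula}

For a multi-index $I$ let $X^I=X_1^{i_1}\cdots X_d^{i_d}$, $|I|=\sum_j i_j$ and
$d(I)=\sum_j\fs_ji_j$. Let $\triangle$ be the set of values of $d(I)$. By the
Poincar\'e--Birkhoff--Witt theorem, any product of $k$ of the $X_j$ is a linear
combination of operators $X^I$ of the same degree with $|I|\le k$. We use this
without comment.

Let $\eta^I$ be the monomials in exponential coordinates, and let $\cP_\alpha$ be
the span of those with $d(I)<\alpha$. This space is translation invariant, and it
is trivial for $\alpha\le0$. The Taylor polynomial $T^\alpha_xf\in\cP_\alpha$ is
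defined by $X^IT_x^\alpha f(e)=X^If(x)$ for $d(I)<\alpha$. By homogeneity, its
coefficient of $\eta^I$ is a linear combination of the $X^Jf(x)$ with
$d(J)=d(I)$. The next lemma is \cite[Thm.~2.13]{MS}, with an additional upper
bound on $d(I)$.

\begin{lemma}\label{lem:taylor}
For $\alpha>0$ and smooth $f$,
\[
f(xy)-T^\alpha_xf(y)=
\sum_{\substack{|I|\le[\alpha]+1\\ \alpha\le d(I)<\alpha+\fs_d}}
\int X^If(xz)\,\pi^I_y(dz).
\]
The signed measures $\pi_y^I$ do not depend on $f$ or $x$, have mass
$\lesssim|y|^{d(I)}$, and are carried by $\{|z|\lesssim|y|\}$.
\end{lemma}

\begin{proof}
Write $y=\exp(t_1X_1)\cdots\exp(t_dX_d)$ with $|t_j|\lesssim|y|^{\fs_j}$, see
\cite[Ch.~1]{FS}. If $g(e)=0$, integration along these $d$ arcs expresses $g(y)$
as a sum of integrals of the $X_jg$ against measures of mass $|t_j|$. Apply this
to $g=f(x\,\cdot)-T_x^\alpha f$. Apply it again to every resulting derivative of
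degree below $\alpha$, all of which vanish at $e$. The derivatives left at the
end have degree in $[\alpha,\alpha+\fs_d)$ and at most $[\alpha]+1$ factors, and
they annihilate $T_x^\alpha f$.
\end{proof}

\subsubsection{Convolution and the Heat Kernel}

Put $\tilde\phi(z)=\phi(z^{-1})$,
$\phi_x^\lambda(y)=\lambda^{-Q}\phi(\lambda^{-1}\cdot(x^{-1}y))$ and
$\phi^\lambda=\phi_e^\lambda$. With $f*g(x)=\int f(xz)\tilde g(z)\,dz$ we have
\[
X^I(f*g)=f*X^Ig,\qquad \langle f*g,\phi\rangle=\langle f,\phi*\tilde g\rangle,
\qquad f*\tilde\phi^\lambda(x)=\langle f,\phi_x^\lambda\rangle .
\]

A positive Rockland operator is a left-invariant, homogeneous, hypoelliptic
differential operator that is symmetric and non-negative on $\cD(\G)$. As in
\cite{Sin}, its coefficients are real. Its semigroup is $P_tf=f*k_t$, where
$k_t=\tilde k_t=(k_1)^{t^{1/m}}$ and $\int k_t=1$ \cite[Sec.~4.2]{FR}. Moreover,
by \cite{DHZ,ER}, for every $I$ there is $c>0$ with
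\begin{equation}\label{eq:gauss}
|X^Ik_1(x)|\lesssim\exp\big(-c|x|^{m/(m-1)}\big).
\end{equation}
Thus $k_t$ lies in the space $\mathcal E$ of smooth functions all of whose
derivatives decay faster than every exponential. On this space $P_t$ is a
differentiable semigroup with generator $-\cR$.

\section{Besov spaces}

A \emph{weight} is a measurable $w:\G\to(0,\infty)$ such that
$w(xz)\lesssim w(x)$ uniformly for $z$ in bounded sets. This includes the weights
of \cite{Sin}. When $p$ and $w$ are understood we write $\|f\|=\|f/w\|_{L^p}$.
Right translations by elements of a bounded set are uniformly bounded in this
norm. By Minkowski's inequality, so are averages over balls of bounded radius.

Let $\fB_\beta$ be the set of $\phi\in C_c^\infty(B_1)$ with $|X^I\phi|\le1$
whenever $d(I)\le(\beta+\fs_d)\vee0$. Given such a class and a field of
polynomials $x\mapsto\Pi_x$, set
\[
D_\lambda(f,\Pi)(x)=\sup_{\phi\in\fB_\beta}
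\big|\langle f-\Pi_x(x^{-1}\cdot),\phi_x^\lambda\rangle\big|,
\qquad D_\lambda f=D_\lambda(f,0).
\]

\begin{definition}\label{def:besov}
For $\alpha\in\R$ and $p,q\in[1,\infty]$, the space $B^{\alpha,w}_{p,q}$ consists
of the distributions with finite norm
\[
\|f\|_{B^{\alpha,w}_{p,q}}=\inf_{\Pi}\Big(\|\Pi\|+
\big\|\lambda^{-\alpha}\|D_\lambda(f,\Pi)\|\big\|_{L^q((0,1],d\lambda/\lambda)}\Big).
\]
Here $\Pi:\G\to\cP_\alpha$ is measurable, and $D_\lambda$ is formed with
$\fB_{-\alpha}$.
\end{definition}

Discarding the monomials of degree at least $\bar\alpha$ from $\Pi$ shows that
\begin{equation}\label{eq:embed}
B^{\alpha,w}_{p,q}\subset B^{\bar\alpha,w}_{p,q}\qquad
\text{for $\bar\alpha<\alpha$, provided $\bar\alpha\notin\triangle$ or $q=\infty$.}
\end{equation}

\begin{lemma}\label{lem:cut}
For $\psi\in\cD(\G)$ let
$\psi^*_\lambda(x)=\max_I\lambda^{d(I)}\sup_{B_\lambda(x)}|X^I\psi|$, where $I$
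runs over the multi-indices in the definition of $\fB_\beta$. Then
\[
|\langle f,\psi\rangle|\lesssim\int D_\lambda f(x)\,\psi^*_\lambda(x)\,dx .
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B_1)$ with $\int\chi=1$. Then
$\psi=\int\psi\chi_x^\lambda\,dx$. By the Leibniz rule,
$\psi\chi_x^\lambda=C\psi_\lambda^*(x)\phi_x^\lambda$ for some $\phi\in\fB_\beta$.
\end{proof}

In particular the Besov spaces embed continuously in $\cD'(\G)$. An absolutely
convergent series therefore converges in $\cD'(\G)$, and then in norm by the
triangle inequality. Hence these spaces are complete.

\begin{lemma}\label{lem:smooth}
Let $\alpha>0$, and let $\alpha_-<\alpha\le\alpha_+$ be consecutive points of
$\triangle$. Suppose that $0<\mu\lesssim1$ and that $g$ is smooth, with
$\|X^Ig\|\le\mu^{-d(I)}$ for $d(I)<\alpha+\fs_d$. Then $\Pi_x=T_x^\alpha g$
satisfies
\[
\|\Pi\|\lesssim\mu^{-\alpha_-},\qquad
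\|D_\lambda(g,\Pi)\|\lesssim
\min\{(\lambda/\mu)^{\alpha_-},(\lambda/\mu)^{\alpha_+}\}.
\]
In particular $\|g\|_{B^{\alpha,w}_{p,\infty}}\lesssim\mu^{-\alpha}$.
\end{lemma}

\begin{proof}
The coefficient of $\eta^I$ in $\Pi$ has norm $\lesssim\mu^{-d(I)}$. Moreover,
$D_\lambda(g,\Pi)(x)\le\lambda^{-Q}\int_{B_\lambda}|g(xy)-\Pi_x(y)|\,dy$. For
$\lambda\le\mu$ apply Lemma~\ref{lem:taylor}. For $\lambda>\mu$ estimate $g$ and
each monomial of $\Pi$ separately.
\end{proof}

\subsection{The Multiscale Characterisation}

Nothing in this subsection is used later. Fix $\mathfrak r>1$ and put
$\lambda_n=\mathfrak r^{-n}$ and $\phi^{(n)}=\phi^{\lambda_n}$. As in \cite{Sin},
let $\rho,\varphi\in C_c^\infty(B_1)$ satisfy
\[
\int\rho=1,\qquad \int\eta^I\rho=0\quad(0<d(I)\le R),\qquad
\rho^{(n)}*\dots*\rho^{(k)}\xrightarrow[k\to\infty]{}\varphi^{(n)}
\quad\text{in }\cD(\G).
\]
Let $\mathcal I=\{0\}$ if $\alpha<0$, and
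$\mathcal I=\{I:|I|\le[\alpha]+1,\ d(I)>\alpha\}$ if $\alpha>0$. For a sequence
of functions $(\xi_n)_{n\ge0}$ set
\[
b_n=\max_{I\in\mathcal I}\lambda_n^{d(I)-\alpha}\|X^I\xi_n\|,\qquad
\cN=\|\xi_0\|+\|(b_n)\|_{\ell^q}.
\]
For $\alpha<0$ the sequences below satisfy $\|\xi_0\|\lesssim\|\xi_1\|$, so the
terms with $n=0$ may be omitted, as they are in \cite{Sin}.

\begin{theorem}\label{thm:char}
Let $p,q\in[1,\infty]$, $\alpha\in\R\setminus\triangle$ and $R>|\alpha|$, and let
$w$ be a weight.
\begin{enumerate}
\item If $\xi\in\cD'(\G)$ and $\xi_n=\xi*\tilde\varphi^{(n)}$, then
$\cN\lesssim\|\xi\|_{B^{\alpha,w}_{p,q}}\lesssim\cN$.
\item If $\xi_n=\xi_{n+1}*\tilde\rho^{(n)}$ for all $n$ and $\cN<\infty$, then
$\xi_n=\xi*\tilde\varphi^{(n)}$ for some $\xi\in B^{\alpha,w}_{p,q}$. Moreover
$\xi_n\to\xi$ in $B^{\bar\alpha,w}_{p,q}$ for every $\bar\alpha$ as in
\eqref{eq:embed}.\footnote{The proviso in \eqref{eq:embed} is not stated in
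\cite{Sin} but cannot be dropped. For $q<\infty$, the space $B^{0,w}_{p,q}$ of
Definition~\ref{def:besov} contains no non-zero smooth function.}
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the second item. The blocks $\Delta_n=\xi_{n+1}-\xi_n$ satisfy
\[
\Delta_n=\xi_{n+2}*\psi^{(n)},\qquad
\psi=\tilde\rho^{(1)}-\tilde\rho^{(1)}*\tilde\rho\in C_c^\infty(B_2).
\]
Convolution with a dilate of $\tilde\rho$ fixes the polynomials of degree at most
$R$. So $\psi$ has vanishing moments up to degree $R$, and so does each
$X^J\psi$. Since $X^J\Delta_n=\lambda_n^{-d(J)}\xi_{n+2}*(X^J\psi)^{(n)}$, we
obtain
\begin{equation}\label{eq:deriv}
\|X^J\Delta_n\|\lesssim_J\lambda_n^{\alpha-d(J)}b_{n+2}\qquad\text{for every }J.
\end{equation}
This is immediate for $\alpha<0$. For $\alpha>0$, subtract $T_x^\alpha\xi_{n+2}$
in the convolution and use Lemma~\ref{lem:taylor}.

We claim that, for small $\eps>0$, the field $\Pi^n_x=T_x^\alpha\Delta_n$ satisfies
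\begin{equation}\label{eq:block}
\|\Pi^n\|\lesssim\lambda_n^\eps b_{n+2},\qquad
\lambda^{-\alpha}\|D_\lambda(\Delta_n,\Pi^n)\|\lesssim
b_{n+2}\min\{\lambda/\lambda_n,\lambda_n/\lambda\}^\eps .
\end{equation}
For $\alpha>0$ this is Lemma~\ref{lem:smooth}, as $\alpha_-<\alpha<\alpha_+$. For
$\alpha<0$ we have $\Pi^n=0$, and the case $\lambda\le\lambda_n$ follows from
$\|D_\lambda\Delta_n\|\lesssim\|\Delta_n\|$. If $\lambda>\lambda_n$, write
$\langle\Delta_n,\phi_x^\lambda\rangle
=\langle\xi_{n+2},\phi_x^\lambda*\tilde\psi^{(n)}\rangle$ and expand
$\phi_x^\lambda$ to order $|\alpha|+\eps$. For small $\eps$ the remainder only
contains derivatives of degree at most $|\alpha|+\fs_d$, and these are controlled
by $\phi\in\fB_{-\alpha}$. The vanishing moments of $\psi$ then give
\[
|\phi_x^\lambda*\tilde\psi^{(n)}|\lesssim
(\lambda_n/\lambda)^{|\alpha|+\eps}\lambda^{-Q}\mathbf 1_{B_{3\lambda}(x)},
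\]
which proves \eqref{eq:block}. Since $\xi_0=\xi_1*\tilde\rho$, we also have
$\|X^J\xi_0\|\lesssim\|\xi_1\|\le\|\xi_0\|+\|\Delta_0\|\lesssim\cN$. So $\xi_0$
obeys \eqref{eq:block} with $n=0$ and with $\cN$ in place of $b_2$.

By \eqref{eq:block},
$\|\Delta_n\|_{B^{\alpha-\delta,w}_{p,q}}\lesssim\lambda_n^\delta\cN$ for small
$\delta\in(0,\eps)$. Together with \eqref{eq:embed}, this shows that $\xi_n$
converges to $\xi=\xi_0+\sum_n\Delta_n$ in the stated spaces. Now take
$\Pi=T^\alpha\xi_0+\sum_n\Pi^n$ and sum \eqref{eq:block} over $n$. Young's
inequality for sequences gives $\|\xi\|_{B^{\alpha,w}_{p,q}}\lesssim\cN$. Letting
$k\to\infty$ in $\xi_n=\xi_{k+1}*\tilde\rho^{(k)}*\dots*\tilde\rho^{(n)}$ gives
$\xi_n=\xi*\tilde\varphi^{(n)}$.

For the first item, note that $\varphi^{(n)}=\rho^{(n)}*\varphi^{(n+1)}$ and
$\int\varphi=1$. So the functions $\xi*\tilde\varphi^{(n)}$ satisfy the recursion
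and tend to $\xi$, and the bound $\|\xi\|_{B^{\alpha,w}_{p,q}}\lesssim\cN$ has
just been proved. Conversely,
$\lambda_n^{d(I)}X^I\xi_n(x)=\langle\xi,\chi_x^{\lambda_n}\rangle$ with
$\tilde\chi=X^I\tilde\varphi$. This $\chi$ is supported in $B_c$ for some $c<1$,
and it annihilates $\cP_\alpha$ if $I\in\mathcal I$. Hence, for any $\Pi$,
\[
b_n\lesssim\lambda^{-\alpha}\|D_\lambda(\xi,\Pi)\|\qquad
\text{for }\lambda\in[c\lambda_n,\lambda_n].
\]
Likewise $\|\xi_0\|\lesssim\|D_\lambda(\xi,\Pi)\|+\|\Pi\|$ for $\lambda\in[c,1]$.
Integrating in $\lambda$ completes the proof.
\end{proof}

\subsection{Smoothing by the Heat Semigroup}

From now on all weights satisfy $w(xz)\le Ce^{C|z|}w(x)$, and times stay in a
bounded interval. Implicit constants depend on the weights only through $C$.

We measure regularity in multiples of $m$. Fix any $N\ge m$. For $\kappa>0$ let
$V^\kappa_{p,w}=B^{m\kappa,w}_{p,\infty}$, with norm $\|\cdot\|_\kappa$. For
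$\kappa\le0$ let $V^\kappa_{p,w}$ be defined by the norm
\[
\|f\|_\kappa=\sup_{\lambda\le1}\lambda^{-m\kappa}\|D_\lambda f\|,
\qquad\text{with $D_\lambda$ formed from $\fB_N$.}
\]
These Banach spaces decrease as $\kappa$ grows, and
$B^{m\kappa,w}_{p,\infty}\subset V^\kappa_{p,w}$ for $\kappa\ge-1$. By
Lemma~\ref{lem:cut} their elements extend continuously to $\mathcal E$, so $P_\tau$
acts on them by duality.

For a large constant $A$, the majorant
\[
E_\tau g(x)=\tau^{-Q/m}\int|g(y)|\exp\big(-A\tau^{-1/m}|x^{-1}y|\big)\,dy
\]
satisfies $\|E_\tau g\|\lesssim\|g\|$. By \eqref{eq:gauss} and scaling,
\begin{equation}\label{eq:major}
|X^IP_\tau g(y)|\lesssim\tau^{-d(I)/m}E_\tau g(x)
\qquad\text{for }y\in B_{\tau^{1/m}}(x).
\end{equation}

\begin{prop}\label{prop:smooth}
For $\kappa\le0<r$, integers $j\ge0$ and $\gamma\in[0,1]$, we have
$\|P_\tau f\|\lesssim\tau^\kappa\|f\|_\kappa$ and
\begin{equation}\label{eq:schauder}
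\|\cR^jP_\tau f\|_r\lesssim\tau^{\kappa-r-j}\|f\|_\kappa,\qquad
\|(P_\delta-1)\cR^jP_\tau f\|_r\lesssim
\delta^\gamma\tau^{\kappa-r-j-\gamma}\|f\|_\kappa .
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:cut} to $\psi=k_\tau(x^{-1}\cdot)$ with
$\lambda=\tau^{1/m}\wedge1$. This gives $|P_\tau f|\lesssim E_\tau D_\lambda f$,
and hence the first claim. Writing $P_\tau=P_{\tau/2}P_{\tau/2}$ and using
\eqref{eq:major}, we get
$\|X^I\cR^jP_\tau f\|\lesssim\tau^{\kappa-j-d(I)/m}\|f\|_\kappa$ for every $I$.
Lemma~\ref{lem:smooth} with $\mu=\tau^{1/m}$ now gives the first bound in
\eqref{eq:schauder}. The second follows from it, by the triangle inequality if
$\delta\ge\tau$, and by
$(P_\delta-1)P_\tau=-\int_0^\delta\cR P_{\tau+\sigma}\,d\sigma$ if $\delta<\tau$.
\end{proof}

\subsection{Products}

\begin{prop}\label{prop:product}
Let $0<r<1$, $d(I)<m$ and $r+\beta>d(I)/m$. Put
$\kappa=\min\{0,\beta,r-d(I)/m\}$ and $1/p=1/p_1+1/p_2$. Then
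$(f,\xi)\mapsto X^If\cdot\xi$ extends to a bounded bilinear map
\[
V^r_{p_1,w_1}\times V^\beta_{p_2,w_2}\to V^\kappa_{p,w_1w_2}.
\]
\end{prop}

\begin{proof}
First observe that
\begin{equation}\label{eq:diff}
\|X^Jf\|_{r-d(J)/m}\lesssim\|f\|_r\qquad\text{if }mr\le d(J)\le m.
\end{equation}
Indeed, $X^J$ annihilates $\cP_{mr}$, and its transpose maps $\fB_N$ into a
multiple of $\fB_{-mr}$. In particular $\|\cR f\|_{r-1}\lesssim\|f\|_r$. By
Proposition~\ref{prop:smooth},
\begin{equation}\label{eq:decomp}
P_\eps f=P_1f+\int_\eps^1P_{\sigma/2}g_\sigma\,d\sigma,\qquad
g_\sigma=P_{\sigma/2}\cR f,\qquad \|g_\sigma\|\lesssim\sigma^{r-1}\|f\|_r .
\end{equation}
Also $P_1f=P_{1/2}P_{1/2}f$ with $\|P_{1/2}f\|\lesssim\|f\|_r$.

Suppose $\beta\le0$, so that $\kappa=\beta$. For $\lambda,\sigma\le1$ and
$\phi\in\fB_N$, apply Lemma~\ref{lem:cut} to $\psi=\phi_x^\lambda\,X^IP_\sigma g$
at the scale $\mu=\lambda\sigma^{1/m}$. This is at most the scale of either
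factor, so \eqref{eq:major} gives
\[
D_\lambda(X^IP_\sigma g\cdot\xi)(x)\lesssim
\sigma^{-d(I)/m}\lambda^{-Q}\int_{B_{2\lambda}(x)}D_\mu\xi\;E_\sigma g .
\]
Since $\mu^{m\beta}=\lambda^{m\beta}\sigma^\beta$, H\"older's inequality yields
\[
\|X^IP_\sigma g\cdot\xi\|_\beta\lesssim\sigma^{\beta-d(I)/m}\|g\|\,\|\xi\|_\beta .
\]
Insert this into \eqref{eq:decomp}. As
$\int_0^1\sigma^{r+\beta-d(I)/m-1}d\sigma<\infty$, the products
$X^IP_\eps f\cdot\xi$ converge in $V^\beta_{p,w_1w_2}$ as $\eps\to0$, and the limit
obeys the required bound. The limit is the usual product when either factor is
smooth.

Now let $\beta>0$. If $r>d(I)/m$, replace $\beta$ by $0$. Otherwise
$X^If\in V^{r-d(I)/m}_{p_1,w_1}$ by \eqref{eq:diff}. Lower $\beta$ if necessary so
that $d(I)/m-r<\beta<1$, and apply the case already proved, with no derivative,
to the pair $(\xi,X^If)$.
\end{proof}

By \eqref{eq:diff} and \eqref{eq:schauder}, $P_\eps f\to f$ in $V^{r'}_{p_1,w_1}$
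for $r'<r$. Our product is therefore the Young product used in \cite{Sin}.

\subsection{Regularity of the Noise}

\begin{lemma}\label{lem:kolm}
Let $W$ be as in Theorem~\ref{thm:main}, and let $0<h<H$, $m\beta<\alpha$ and
$a>0$. If $N$ is large enough, then $t\mapsto W_t-W_0$ has a modification in
$C^h([0,T];V^\beta_{\infty,\jx^a})$.
\end{lemma}

\begin{proof}
Fix $q$ with $q(H-h)>1$, $q(\alpha-m\beta)>Q$ and $qa>Q$, and write $F=W_t-W_s$.
Choose a cube in exponential coordinates whose interior contains $\bar B_2$. On
the Fr\'echet space of smooth functions supported in this cube, the seminorm
\[
\phi\mapsto\sup_{s,t,\lambda}|t-s|^{-H}\lambda^{-\alpha}
\|F(\phi^\lambda)\|_{L^q(\Omega)}
\]
is finite by \eqref{eq:noise} and lower semicontinuous by Fatou's lemma. By
Baire's theorem it is $\lesssim\|\phi\|_{C^M}$ for some $M$.

Let $(\chi_j)_{j\in\mathbb Z^d}$ be the real Fourier basis of the cube, multiplied
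by a fixed cut-off supported in the cube and equal to $1$ on $B_2$. Set
\[
G_n(y)=\sum_j(1+|j|)^{-M-d-1}\big|F\big((\chi_j)_y^{2^{-n}}\big)\big| .
\]
By stationarity, $\|G_n(y)\|_{L^q(\Omega)}\lesssim|t-s|^H2^{-n\alpha}$ uniformly
in $y$.

Take $N\ge(M+d+1)\fs_d$. If $\phi\in\fB_N$, $2^{-n-1}<\lambda\le2^{-n}$ and
$y\in B_{2^{-n}}(x)$, then $\phi_x^\lambda=\psi_y^{2^{-n}}$ with $\psi$ supported
in $B_2$ and bounded in $C^{M+d+1}$. Expanding $\psi$ in its Fourier series gives
$D_\lambda F(x)\lesssim G_n(y)$. Take $q$-th powers and average over $y$. This
yields
\[
\E\|F\|^q_{V^\beta_{\infty,\jx^a}}\lesssim
\sum_{n\ge0}2^{n(m\beta q+Q)}\int\E\,G_n(y)^q\,\langle y\rangle^{-aq}\,dy
\lesssim|t-s|^{Hq}.
\]
Kolmogorov's continuity theorem concludes the proof. Its chaining argument only
needs the norms of the increments to be measurable, and they are countable
suprema.
\end{proof}

\section{Application to Parabolic Anderson Models}\label{sec:pam}

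Let $\cK$ be a set of multi-indices of degree less than $m$. We consider the mild
equation
\begin{equation}\label{eq:mild}
u_t=P_tu_0+\sum_{I\in\cK}\int_0^tP_{t-\tau}\big(X^Iu_\tau\,dW^{(I)}_\tau\big),
\end{equation}
where constant coefficients have been absorbed into the $W^{(I)}$. Equation
\eqref{eq:pam} is the case $\cK=\{0\}$. For $s>0$, the integral over $[s,t]$ is the
limit in $\cD'(\G)$ of the Riemann sums
\begin{equation}\label{eq:riemann}
\sum_iP_{t-t_i}\big(X^Iu_{t_i}\cdot(W^{(I)}_{t_{i+1}}-W^{(I)}_{t_i})\big).
\end{equation}
The integral over $[0,t]$ is the limit as $s\downarrow0$. The sewing lemma of
\cite{Sin} takes limits of the same sums, so the two notions of solution agree.

Fix $p\in[1,\infty]$ and $\ell\in\R$. Put $w_t(x)=e^{(\ell+t)\jx}$ and let
$\|\cdot\|_{\kappa,t}$ be the norm of $V^\kappa_{p,w_t}$. As in \cite{Sin},
$\cB_T^{\gamma,r,\theta}$ is the Banach space of paths with finite norm
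\[
\tn{u}=\sup_{0<t\le T}t^\theta\|u_t\|_{r,t}
+\sup_{\substack{0<s<t\le T\\ t<2s}}
s^{\theta+\gamma}\frac{\|u_t-u_s\|_{r,t}}{(t-s)^\gamma}.
\]

We use Young integration in its classical form \cite{You}, \cite[Ch.~4]{FH}. Let
$f$ and $g$ be Banach space valued paths, H\"older continuous with exponents
$\gamma$ and $h$, where $\gamma+h>1$. For any bounded bilinear product, the
Riemann sums for $\int f\,dg$ converge, and
\begin{equation}\label{eq:young}
\Big\|\int_s^tf\,dg-f_s(g_t-g_s)\Big\|\lesssim[f]_\gamma[g]_h(t-s)^{\gamma+h}.
\end{equation}

\subsection{The Fixed-Point Argument}

\begin{theorem}\label{thm:fixed}
Let $h\in(0,1]$, $a,\nu\ge0$, $r,\gamma>0$ and $\alpha_I\in\R$. Put
$\theta=r+\nu$ and $\kappa=\min_{I\in\cK}\min\{0,\alpha_I,r-d(I)/m\}$. Assume that
\begin{equation}\label{eq:cond}
r+\alpha_I>\frac{d(I)}m\quad(I\in\cK),\qquad \gamma+h>1,\qquad
r+\gamma<h-a+\kappa,\qquad \theta<h-a .
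\end{equation}
Then, for all $u_0\in V^{-\nu}_{p,w_0}$ and
$W^{(I)}\in C^h([0,T];V^{\alpha_I}_{\infty,\jx^a})$, equation \eqref{eq:mild} has a
unique solution in $\cB_T^{\gamma,r,\theta}$. The solution is Lipschitz in $u_0$
and locally Lipschitz in $W$.
\end{theorem}

\begin{remark}
This contains \cite[Thm.~3.3]{Sin}. There $\min_I\alpha_I\le0$, and the first and
last inequalities of \eqref{eq:cond} are assumed. It is also assumed that
$1-(h-a)<\gamma<h-a-\max_I\beta_I$ for some $\beta_I>(d(I)/m)\vee(r-\alpha_I)$.
Since then $\max_I\beta_I>r-\kappa$, the other two inequalities follow. The Besov
spaces used there for $u_0$ and $W$ embed in ours.
\end{remark}

\begin{proof}
Choose $\bar a>a$ such that \eqref{eq:cond} still holds with $\bar a$ in place of
$a$. Replace $w_t$ by $e^{\Lambda t}w_t$, with $\Lambda\ge1$. This gives an
equivalent norm on $\cB_T^{\gamma,r,\theta}$, and all implicit constants below are
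independent of $\Lambda$. For $s<t$ we now have
\begin{equation}\label{eq:trade}
\frac{\jx^aw_s(x)}{w_t(x)}
\le\Lambda^{a-\bar a}(\Lambda+\jx)^{\bar a}e^{-(t-s)(\Lambda+\jx)}
\lesssim\Lambda^{a-\bar a}(t-s)^{-\bar a}.
\end{equation}
Fix $u\in\cB_T^{\gamma,r,\theta}$ and put $\eps=\Lambda^{a-\bar a}[W]_h\tn u$, where
$[W]_h$ is the largest H\"older seminorm of the $W^{(I)}$.

\medskip\noindent\emph{Step 1: the integral without the semigroup.}
For $0<s<t\le T$, Proposition~\ref{prop:product} and \eqref{eq:young} define
\[
Z_{s,t}=\sum_{I\in\cK}\int_s^tX^Iu_\tau\,dW^{(I)}_\tau\in V^\kappa_{p,\jx^aw_T}.
\]
We claim that $Z$ extends additively to $s=0$, and that
\begin{equation}\label{eq:Z}
\|Z_{s,t}\|_{\kappa,t}\lesssim\eps\,t^{-\theta}(t-s)^{h-\bar a},
\qquad0\le s<t\le T .
\end{equation}
Cut $(s,t)$ at the points $s+2^{-k}(t-s)$ and $t-2^{-k}(t-s)$, $k\ge1$, and bisect
each piece. For every $n\ge3$ this gives four intervals $[s_1,s_2]$ of length
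$\delta=2^{-n}(t-s)$, at distance at least $2\delta$ from both $s$ and $t$. In
particular $s_1\ge2\delta$ and $s_1\ge2^{-n}t$. On such an interval, apply
\eqref{eq:young} with the weight $\jx^aw_{s_2}$, and then \eqref{eq:trade}:
\[
\|Z_{s_1,s_2}\|_{\kappa,t}\lesssim
\eps\,\delta^{-\bar a}\big(s_1^{-\theta}\delta^h+s_1^{-\theta-\gamma}\delta^{h+\gamma}\big)
\lesssim\eps\,t^{-\theta}(t-s)^{h-\bar a}\,2^{-n(h-\bar a-\theta)}.
\]
This is summable in $n$. The sum defines $Z_{0,t}$ and proves \eqref{eq:Z}. Note
also that $Z_{0,s}\to0$ as $s\downarrow0$.

\medskip\noindent\emph{Step 2: integration by parts.}
Let $s>0$ and $\psi\in\mathcal E$, and put $\psi_\tau=P_{t-\tau}\psi$. Sum
\eqref{eq:riemann} over $I$ and test it against $\psi$. By \eqref{eq:young}, up to
an error that vanishes with the mesh, the result is
\[
\sum_i\langle Z_{t_i,t_{i+1}},\psi_{t_i}\rangle
=\langle Z_{s,t},\psi_s\rangle
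+\sum_i\langle Z_{t_{i+1},t},\psi_{t_{i+1}}-\psi_{t_i}\rangle .
\]
Since $\partial_\tau\psi_\tau=\cR P_{t-\tau}\psi$, the Riemann sums converge to
\begin{equation}\label{eq:ibp}
\Gamma_{s,t}=P_{t-s}Z_{s,t}+\int_s^t\cR P_{t-\tau}Z_{\tau,t}\,d\tau .
\end{equation}
By Step 1 we may let $s\downarrow0$, so \eqref{eq:ibp} also holds for $s=0$.
Splitting the Riemann sums at $s$ gives
\begin{equation}\label{eq:split}
\Gamma_{0,t}-\Gamma_{0,s}=\Gamma_{s,t}+(P_{t-s}-1)\Gamma_{0,s}.
\end{equation}

\noindent\emph{Step 3: contraction.}
Put $\sigma=h-\bar a+\kappa-r-\gamma$, which is positive. Insert \eqref{eq:Z} into
\eqref{eq:ibp} and apply the two bounds in \eqref{eq:schauder}:
\begin{align*}
\|\Gamma_{s,t}\|_{r,t}&\lesssim\eps\,t^{-\theta}
\Big((t-s)^{\gamma+\sigma}+\int_s^t(t-\tau)^{\gamma+\sigma-1}d\tau\Big)
\lesssim\eps\,t^{-\theta}(t-s)^\gamma,\\
\|(P_{t-s}-1)\Gamma_{0,s}\|_{r,s}&\lesssim\eps\,s^{-\theta}(t-s)^\gamma
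\Big(s^\sigma+\int_0^s(s-\tau)^{\sigma-1}d\tau\Big)
\lesssim\eps\,s^{-\theta}(t-s)^\gamma .
\end{align*}
By \eqref{eq:split}, the linear operator $\Gamma_W:u\mapsto\Gamma_{0,\cdot}$ on
$\cB_T^{\gamma,r,\theta}$ therefore has norm $\lesssim\Lambda^{a-\bar a}[W]_h$. This
is at most $1/2$ for large $\Lambda$, uniformly over bounded sets of $W$.

The bounds \eqref{eq:schauder} with $j=0$ also give
$\tn{P_\cdot u_0}\lesssim\|u_0\|_{-\nu,0}$. Hence
$u=(1-\Gamma_W)^{-1}P_\cdot u_0$ is the unique solution of \eqref{eq:mild}. If
$\bar u$ is the solution with data $(\bar u_0,\bar W)$, then
\[
u-\bar u=(1-\Gamma_W)^{-1}\big(P_\cdot(u_0-\bar u_0)+\Gamma_{W-\bar W}\bar u\big),
\]
which gives the Lipschitz bounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $r$ and $\gamma$ slightly above $-\alpha/m$ and $1-H$. The last two
conditions in \eqref{eq:range} then hold because $H+\alpha/m>1/2$ and
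$\nu<H+\alpha/m$.

Now let $r,\gamma$ be any pair satisfying \eqref{eq:range}. All the inequalities
are strict, so \eqref{eq:cond} holds with $\cK=\{0\}$ for some $h<H$,
$\alpha_0<\alpha/m$ and $a>0$. Lemma~\ref{lem:kolm} provides $N$ and a modification
of $W-W_0$ in $C^h([0,T];V^{\alpha_0}_{\infty,\jx^a})$. Only increments of $W$ enter
the equation. Finally, $B^{-m\nu,w}_{p,\infty}\subset V^{-\nu}_{p,w_0}$ because
$w\lesssim w_0$ and $\nu<1$. Theorem~\ref{thm:fixed} therefore applies to almost
every realisation of $W$. \qed

\begin{thebibliography}{BCLL26}

\bibitem[ALT22]{ALT} D.~Addona, L.~Lorenzi and G.~Tessitore.
Young equations with singularities. arXiv:2212.14346.

\bibitem[BB16]{BB} I.~Bailleul and F.~Bernicot.
Heat semigroup and singular PDEs. \emph{J. Funct. Anal.} \textbf{270} (2016).

\bibitem[BCH$^+$25]{BCH} F.~Baudoin, L.~Chen, C.-H.~Huang, C.~Ouyang, S.~Tindel
and J.~Wang. Weighted Besov spaces on Heisenberg groups and applications to the
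Parabolic Anderson model. arXiv:2501.04593.

\bibitem[BCLL26]{BCLL} F.~Bugini, M.~Coghi, K.~L\^e and C.~Ling.
Young parabolic PDEs and the martingale problem for Young SDEs. arXiv:2610.26291.

\bibitem[BCP26]{BCP} T.~Bruno, M.~Calzi and M.~M.~Peloso.
Function spaces for weighted subcoercive operators. arXiv:2609.15826.

\bibitem[BL21]{BL} L.~Broux and D.~Lee. Besov reconstruction. arXiv:2106.12528.

\bibitem[Cal26]{Cal} M.~Calzi. Besov and Triebel--Lizorkin spaces on filtered Lie
groups with polynomial growth, II: interpolation, localization, pointwise
multiplication. arXiv:2609.24642.

\bibitem[DHZ94]{DHZ} J.~Dziuba\'nski, W.~Hebisch and J.~Zienkiewicz.
Note on semigroups generated by positive Rockland operators on graded homogeneous
groups. \emph{Studia Math.} \textbf{110} (1994), 115--126.

\bibitem[DZ14]{DZ} G.~Da Prato and J.~Zabczyk. \emph{Stochastic Equations in
Infinite Dimensions}, 2nd ed. Cambridge University Press, 2014.

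\bibitem[Fen15]{Fen} J.~Feneuil.
Algebra properties for Besov spaces on unimodular Lie groups. arXiv:1505.06991.

\bibitem[FH20]{FH} P.~Friz and M.~Hairer. \emph{A Course on Rough Paths}, 2nd ed.
Springer, 2020.

\bibitem[FJ85]{FJ} M.~Frazier and B.~Jawerth. Decomposition of Besov spaces.
\emph{Indiana Univ. Math. J.} \textbf{34} (1985), 777--799.

\bibitem[FR16]{FR} V.~Fischer and M.~Ruzhansky.
\emph{Quantization on Nilpotent Lie Groups}. Birkh\"auser, 2016.

\bibitem[FS82]{FS} G.~B.~Folland and E.~M.~Stein.
\emph{Hardy Spaces on Homogeneous Groups}. Princeton University Press, 1982.

\bibitem[GLT06]{GLT} M.~Gubinelli, A.~Lejay and S.~Tindel.
Young integrals and SPDEs. \emph{Potential Anal.} \textbf{25} (2006), 307--326.

\bibitem[GT10]{GT} M.~Gubinelli and S.~Tindel. Rough evolution equations.
\emph{Ann. Probab.} \textbf{38} (2010), 1--75.

\bibitem[HL15]{HL} M.~Hairer and C.~Labb\'e. A simple construction of the
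continuum parabolic Anderson model on $\R^2$.
\emph{Electron. Commun. Probab.} \textbf{20} (2015), no.~43.

\bibitem[HS90]{HS} W.~Hebisch and A.~Sikora. A smooth subadditive homogeneous norm
on a homogeneous group. \emph{Studia Math.} \textbf{96} (1990), 231--236.

\bibitem[MS25]{MS} A.~Mayorcas and H.~Singh. Singular SPDEs on homogeneous Lie
groups. \emph{Proc. Roy. Soc. Edinburgh Sect. A} (2025), 1--72.

\bibitem[OW19]{OW} F.~Otto and H.~Weber. Quasilinear SPDEs via rough paths.
\emph{Arch. Ration. Mech. Anal.} \textbf{232} (2019), 873--950.

\bibitem[Sin26]{Sin} H.~Singh. Weighted Besov spaces on homogeneous Lie groups and
applications to parabolic Anderson models. arXiv preprint, August 2026.

\bibitem[tER98]{ER} A.~F.~M.~ter Elst and D.~W.~Robinson. Weighted subcoercive
operators on Lie groups. \emph{J. Funct. Anal.} \textbf{157} (1998), 88--163.

\bibitem[You36]{You} L.~C.~Young. An inequality of the H\"older type, connected
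with Stieltjes integration. \emph{Acta Math.} \textbf{67} (1936), 251--282.

\end{thebibliography}
\end{document}
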